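\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}

\title{A Polynomial Localization Length for Two Interacting Quantum Walkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider two particles with a contact interaction in the one-dimensional quantum walk with uniformly random phases. One particle has localization length $\xi_1\asymp\lambda^{-2}$, where $\lambda$ is the reflection amplitude. Since the work of Shepelyansky, an interacting pair has been expected to travel much further. We prove that the gain is at most polynomial: at all quasi-energies and for every interaction strength, the pair is dynamically localized at a scale $\xi_1^K$, with $K$ an absolute constant. The proof plays fluctuations against an a priori bound, as does Drogin's argument for random band matrices, in a model whose disorder contains no rank-one perturbations. It does not reach the predicted exponent $2$.
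\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model and Results}
Consider a chain of links indexed by $\Z$, in which links $j-1$ and $j$ meet at node $j$. A quantum walker has state space $\ell^2(\Z\times\{\pm\})$. In the state $(j,\pm)$ it is on link $j$, heading right or left. Fix $\lambda\in(0,1/2]$, put $t=\sqrt{1-\lambda^2}$, and describe the scattering at the nodes by
\begin{equation}\label{eq:coin}
S\delta_{(j-1,+)}=t\delta_{(j,+)}+\lambda\delta_{(j-1,-)},\qquad
S\delta_{(j,-)}=t\delta_{(j-1,-)}-\lambda\delta_{(j,+)}.
\end{equation}
Let $(z_j)_{j\in\Z}$ be independent and uniform on the unit circle, and let $Z$ multiply $\delta_{(j,\pm)}$ by $z_j$. One step of the walk is the unitary $W=ZSZ$. Its Lyapunov exponent is $\log(1/t)$ at every quasi-energy, so one walker has localization length $\xi_1\asymp\lambda^{-2}$.

Now put two walkers, either bosons or fermions, in the same environment. Their state space is the symmetric or antisymmetric part of $\ell^2(\Z\times\{\pm\})^{\otimes2}$. It has an orthonormal basis $(\delta_x)$ indexed by \emph{configurations}: unordered pairs of one-walker states, which must be distinct for fermions. We write $x_1\le x_2$ for the links occupied in $x$, and set
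\[
\diam x=x_2-x_1,\qquad d(x,y)=\max(|x_1-y_1|,|x_2-y_2|).
\]
Let $(U_j)_{j\in\Z}$ be any deterministic real sequence, for instance a constant one. Put $U(x)=U_j$ if both walkers of $x$ are heading for node $j$, and $U(x)=0$ otherwise. One step of the interacting walk is
\begin{equation}\label{eq:model}
\cW=(W\otimes W)e^{iU}.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for every $\lambda\in(0,1/2]$, every sequence $(U_j)$, and all configurations $x,y$,
\[
\E\sup_{|f|\le1}\left|\langle\delta_y,f(\cW)\delta_x\rangle\right|\le2\exp\left(-\lambda^Kd(x,y)\right).
\]
The supremum is over Borel functions on the unit circle.
\end{theorem}

Taking $f(\cW)=\cW^\tau$ shows that the pair stays for all time within a distance polynomial in $\xi_1$ of its starting point. By the RAGE theorem, $\cW$ almost surely has pure point spectrum. Distinguishable walkers are covered by splitting into the symmetric and antisymmetric sectors.

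Theorem \ref{thm:main} is deduced in the appendix from a bound at fixed quasi-energy. For finite $\Lambda\subset\Z$, let $\cW_\Lambda$ be the compression of $\cW$ to the configurations in $\Lambda$. This amounts to setting $z_j=0$ for $j\notin\Lambda$. Define
\[
G_\Lambda(y,x;\zeta)=\langle\delta_y,(1-\zeta\cW_\Lambda)^{-1}\delta_x\rangle,\qquad|\zeta|\le1.
\]
The inverse exists almost surely, since $\det(1-\zeta\cW_\Lambda)$ is a polynomial in $z$ that equals $1$ at $z=0$.

\begin{theorem}\label{thm:green}
There is an absolute constant $K$ such that, for all $\lambda\in(0,1/2]$, all $(U_j)$, all finite $\Lambda$, all $x,y$ in $\Lambda$, and $|\zeta|=1$,
\[
\E|G_\Lambda(y,x;\zeta)|^{1/2}\le\lambda^{-K}\exp\left(-\lambda^Kd(x,y)\right).
\]
\end{theorem}

\subsection{Background and Motivation}
The two interacting particles problem asks how an interaction changes the localization length in a weakly disordered chain. Following related work of Dorokhov \cite{Dor}, Shepelyansky \cite{She} argued that a pair moves coherently over a length $\xi_2$ of order $\xi_1^2$. He reached this prediction by comparing the pair with a random band matrix of bandwidth $\xi_1$. Imry \cite{Imr} obtained the same scale from a Thouless-type argument.

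The exponent has been debated ever since, with numerical studies supporting values between $1$ and $2$; see \cite{FMPW,OWM,KKF,Fra}. The random-phase walk is a convenient setting for the question, because $\xi_1$ does not depend on the quasi-energy. Malishava, Vakulchyk, Fistul and Flach \cite{MVFF} simulated it and reported $\xi_2\sim\xi_1^{1.2}$. These predictions suggest the following upper bounds.

\begin{conjecture}\label{conj}
For two particles with a contact interaction, as $\xi_1\to\infty$:
\begin{enumerate}
\item $\xi_2$ is at most polynomial in $\xi_1$;
\item more precisely, $\xi_2\lesssim\xi_1^2$.
\end{enumerate}
\end{conjecture}

Theorem \ref{thm:main} proves (1) for the model \eqref{eq:model}. It does not prove (2).

The comparison with band matrices hides the main obstacle. A pair of size $\xi_1$ resembles one particle in a wire with $\xi_1$ channels. But this wire has a single random variable per cross-section, and that variable acts on all the channels at once. Its contributions to backscattering could therefore cancel.

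\subsection{Prior Mathematical Work}
Localization of one disordered quantum walker was proved by Joye and Merkli \cite{JM} and by Ahlbrecht, Scholz and Werner \cite{ASW}. For finitely many interacting particles in an Anderson potential, localization is due to Chulaevsky and Suhov \cite{CS} and to Aizenman and Warzel \cite{AW}; see also \cite{KN,Eka}. These results require strong disorder, or an interaction that is small in terms of the one-particle localization bounds. They do not apply when the interaction is fixed and $\xi_1\to\infty$. We know of no earlier polynomial bound on $\xi_2$ in that regime.

For one particle in many channels, quantitative bounds are available. Schenker \cite{Sch} proved a polynomial bound for random band matrices by playing a lower bound on fluctuations against a Wegner estimate. Drogin \cite{Dro} reached the sharp scale. He conditions on the direction in which a solution crosses a block, and then perturbs the block by a rank-one matrix adapted to that direction. The block Anderson model is treated in \cite{Dro2,Yin}. In all these models each channel has its own randomness.

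Our strategy of playing fluctuations against an a priori bound comes from \cite{Sch,Dro}. We also borrow the following ideas.
\begin{itemize}
\item The reduction to tightly clustered pairs and the rescaling inequality in Section 4 follow \cite{AW}, within the fractional moment method of \cite{AM,HJS}.
\item Absorbing ports, and the holomorphic dependence of scattering amplitudes on the phases that close them, are used in the work \cite{OAI} on the planar Anderson model.
\item The Markov chain in Lemma \ref{lem:delay} is a lattice form of Berezinskii's diagram counting \cite{Ber}.
\item Lemma \ref{lem:rankone} uses classical interpolation by Blaschke products \cite{Car}. Lemma \ref{lem:res} is in the spirit of the regularization of eigenvalue condition numbers in \cite{BGKS}.
\end{itemize}

\subsection{Proof Sketch}
Inject the pair at a configuration $x$, and let $a$ be the amplitude for it to return. Conservation of flux gives the a priori bound $|a|\le1$. Cut the chain at a link $k$ and condition on the phases to its left. This fixes a one-walker vector $\chi$, the state of the partner at the moment the first walker crosses the cut. Essentially, $\|\chi\|^2$ is the flux through the cut.

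The fluctuations of $a$ coming from disjoint blocks are orthogonal, so their variances sum to at most $1$. It therefore suffices to show that a block which carries flux makes $a$ fluctuate by a polynomial amount. We know almost nothing about the direction of $\chi$, so the bound must hold for all directions.

Since the phases are uniform, we can isolate the histories in which one walker crosses the cut once and comes back. They contribute
\begin{equation}\label{eq:sketch}
\sum_{\tau\ge0}r_\tau\,[\chi,A^{2\tau+1}\chi].
\end{equation}
Here $r_\tau$ is the amplitude for an excursion of $2\tau+1$ steps, and the $r_\tau$ are orthogonal random variables. The operator $A$ moves the partner in the meantime, and $[\cdot,\cdot]$ is a symmetric bilinear form. The interaction enters only through $\chi$.

The form $[\cdot,\cdot]$ involves no complex conjugation, so the terms of \eqref{eq:sketch} can vanish while $\chi$ is large. Our remedy resembles the rank-one perturbation of \cite{Dro}. A symmetric rank-one operator $\Pi$ allows no cancellation, because
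\[
|[\chi,\Pi\chi]|=\|\Pi\chi\|^2/\|\Pi\|.
\]
No random variable in the model acts with rank one, so we manufacture such a perturbation, adapted to the conditioning. Every spectral projection of $A$ is a function $f(A)=\sum_\tau f_\tau A^\tau$, that is, a superposition of time delays.

Two estimates show that this superposition has polynomial cost. The relevant functions $f$ are polynomially bounded (Lemma \ref{lem:res}). Every delay of polynomial length occurs with polynomial weight (Lemma \ref{lem:delay}). The flux is then small at a polynomial distance, and a rescaling inequality turns this into exponential decay.

\subsection{Further Directions and Open Questions}
\begin{enumerate}
\item \textbf{The exponent.} Our $K$ is large. Reaching Conjecture \ref{conj}(2) by this route would require sharp estimates on nearly degenerate resonances of all widths. We prove no lower bound on $\xi_2$.
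\item \textbf{The Hamiltonian model.} Uniform phases let us separate single excursions exactly. We have no substitute for this in the Anderson chain with a weak bounded potential.
\item \textbf{More particles.} The interpolation argument uses that the partner escapes through a single channel. This fails when there are two or more partners.
\end{enumerate}

\subsection{Notation and Conventions}
The letters $C,c$ denote positive absolute constants that may change from line to line. Since $\lambda\le1/2$, constant factors can be absorbed into $\lambda^{-C}$. We often use $n^Ce^{-c\lambda^2n}\le\lambda^{-C'}e^{-c\lambda^2n/2}$.

One-walker states are denoted $e,e'$, and $|e-e'|$ is the distance between their links. We write $f\vee g=(f\otimes g\pm g\otimes f)/\sqrt2$, with the sign given by the statistics. We put $\omega_j=z_j^4$, which is the phase of a round trip on link $j$. Rotating all the $z_j$ together shows that the law of $G_\Lambda$ does not depend on $\arg\zeta$. We omit $\zeta$ when $\zeta=1$, and write
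\[
\gamma_\Lambda(y,x)=\E|G_\Lambda(y,x)|^{1/2}.
\]

\section{Excursion Decomposition and A Priori Estimates}

We first record some algebra. Let $F$ reverse the heading of every walker. For one or two walkers, put
\[
[f,g]=\sum_xf(x)(Fg)(x).
\]
The matrix $FS$ is symmetric and preserves the node a walker is heading for. Hence, even for complex $z_j$,
\begin{equation}\label{eq:recip}
[Wf,g]=[f,Wg],\qquad[\cW f,g]=[f,\cW g].
\end{equation}
In particular $|G_\Lambda(y,x)|=|G_\Lambda(Fx,Fy)|$. Call a one-walker state even or odd according to the node it is heading for. Both $W$ and $F$ reverse this parity.

For $\Lambda'\subset\Lambda$ and $x$ in $\Lambda'$, the resolvent identity gives
\begin{equation}\label{eq:gri}
G_\Lambda(y,x)=G_{\Lambda'}(y,x)+\sum_{w,w'}G_\Lambda(y,w')\,\cW(w',w)\,G_{\Lambda'}(w,x).
\end{equation}
Here $w$ is in $\Lambda'$, while $w'$ is in $\Lambda$ but not in $\Lambda'$. The first term is zero unless $y$ is in $\Lambda'$. Each row and column of $\cW$ has at most four nonzero entries.

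Let $\rho_j(\zeta)$ be the total amplitude for one walker arriving at node $j$ from the left to leave that node towards the left. Each intermediate step is given weight $\zeta$. Summing over round trips on link $j$ gives
\begin{equation}\label{eq:schur}
\rho_j=b(s_j),\qquad s_j=\zeta^2\omega_j\rho_{j+1},\qquad b(s)=\frac{\lambda+s}{1+\lambda s}.
\end{equation}
We will use that
\begin{equation}\label{eq:b}
1-|b(s)|^2=\frac{t^2(1-|s|^2)}{|1+\lambda s|^2}.
\end{equation}
For a walker arriving from the right, minus the amplitude obeys the same recursion, run leftwards.

Given a cut $k$, we say that the states on link $k-m$ have \emph{depth} $m$. For $N\ge2$, let $M$ be the one-walker evolution on the states of depth $1,\dots,N$, with link $k$ deleted and node $k-N$ replaced by a mirror. A mirror means taking $\lambda=1$, $t=0$ in \eqref{eq:coin}. The operator $M$ is a contraction and is symmetric for $[\cdot,\cdot]$.

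The next three estimates are of a standard kind. They are proved in the appendix.

\begin{proposition}[Wegner Estimate]\label{prop:wegner}
Let $s\in(0,1)$ and $|\zeta|\le1$. Suppose $x$ occupies link $u$ and $y$ occupies link $v$. Then the average of $|G_\Lambda(y,x;\zeta)|^s$ over $z_u$ and $z_v$ alone is almost surely at most a constant $C_s$. The same holds for one walker.
\end{proposition}

By Cauchy--Schwarz, it follows that
\begin{equation}\label{eq:interp}
\gamma_\Lambda(y,x)\le C\left(\E|G_\Lambda(y,x)|^{1/4}\right)^{1/2}.
\end{equation}

\begin{proposition}[One Walker]\label{prop:one}
Let $A$ be $W_\Lambda$ or $M$. For $|\zeta|<1$ and $\tau\ge0$,
\[
\E|(1-\zeta A)^{-1}(e',e)|^{1/2}\le Ce^{-c\lambda^2|e-e'|},\qquad
\E|A^\tau(e',e)|\le C\sqrt{\tau+1}\,e^{-c\lambda^2|e-e'|}.
\]
If $e$ has depth at most $n$, then for every $T\ge1$, uniformly in $N$,
\begin{equation}\label{eq:life}
\E\|M^T\delta_e\|^2\le\lambda^{-C}e^{C\lambda^2n}T^{-1/7}.
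\end{equation}
\end{proposition}

\begin{proposition}[Separated Pairs]\label{prop:split}
With $m=\min\big(d(x,y),\max(\diam x,\diam y)\big)$, we have $\gamma_\Lambda(y,x)\le\lambda^{-C}e^{-c\lambda^2m}$.
\end{proposition}

We now set up the decomposition. Let $\Lambda$ be finite and contain $[1,L]$, and let $x$ be a configuration in $\Lambda$ with $x_2\le0$. Let $\varphi$ be a real unit vector in the span of $\delta_x$ and $F\delta_x$, with $F\varphi=\pm\varphi$. For $1\le k\le L$, put $\Lambda_k=\Lambda\cap(-\infty,k)$ and $A_k=W_{\Lambda_k}$. Define $\Psi_k$ and $a_k$ by
\begin{equation}\label{eq:psi}
\Psi_k=\varphi+(1-\varphi\varphi^*)\cW_{\Lambda_k}\Psi_k,\qquad a_k=\langle\varphi,\cW_{\Lambda_k}\Psi_k\rangle.
\end{equation}
As before, the equation has a unique solution almost surely. Define $a$ in the same way, with $\Lambda$ in place of $\Lambda_k$. Since $(1-\cW_{\Lambda_k})\Psi_k=(1-a_k)\varphi$ and $\langle\varphi,\Psi_k\rangle=1$,
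\begin{equation}\label{eq:psiG}
G_{\Lambda_k}\varphi=g_k\Psi_k,\qquad g_k=\langle\varphi,G_{\Lambda_k}\varphi\rangle=(1-a_k)^{-1}.
\end{equation}

Apply $\cW$ to $\Psi_k$, with $z_k$ set equal to $1$. The part of the result with one walker on link $k$ and the other in $\Lambda_k$ has the form $\chi_k\vee\delta_{(k,+)}$. This defines the one-walker vector $\chi_k$, which depends only on the phases to the left of $k$.

For bosons there is also an amplitude $\chi_k^0$ for both walkers to enter link $k$ together. Both $\chi^0_k$ and $\chi_k(k-1,-)$ arise only from the configuration with two walkers in $(k-1,+)$. The corresponding entries of $\cW$ have moduli $t^2$ and $\sqrt2\lambda t$. Hence
\begin{equation}\label{eq:double}
|\chi_k^0|\le\|\chi_k\|/\lambda.
\end{equation}
For fermions we put $\chi^0_k=0$.

Finally, expand the reflection amplitude of the full half-line as $\rho_{k+1}(\zeta)=\sum_\tau r_\tau\zeta^{2\tau}$. The coefficient $r_\tau$ is a homogeneous polynomial of degree $\tau$ in $\omega_{k+1},\dots,\omega_{k+\tau}$. Put $\pi(\tau)=\E|r_\tau|^2$. For an integer $T\ge1$, define
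\[
V_k=\sum_{0\le\tau<T}\pi(\tau)\,\E\left|[\chi_k,A_k^{2\tau+1}\chi_k]\right|^2.
\]

\begin{proposition}[Excursion Decomposition]\label{prop:exc}
In this setting the following hold.
\begin{enumerate}
\item We have $\|\chi_k\|\le1$, and $[\chi_k,A_k^\tau\chi_k]=0$ for even $\tau$.
\item The sum of $V_k$ over the multiples $k$ of $T$ in $[1,L-T]$ is at most $1$.
\item For $0\le n\le k$,
\[
\sum_{e\text{ of depth}>n}\left(\E|\chi_k(e)|^{1/2}\right)^{1/3}\le\lambda^{-C}e^{-c\lambda^2n}.
\]
In particular, the part of $\chi_k$ at depth greater than $n$ has expected norm at most $\lambda^{-C}e^{-c\lambda^2n}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Equation \eqref{eq:psi} gives $\|\Psi_k\|^2=1+\|\cW_{\Lambda_k}\Psi_k\|^2-|a_k|^2$. Also $\|\cW_{\Lambda_k}\Psi_k\|^2+\|\chi_k\|^2\le\|\Psi_k\|^2$. Hence $|a_k|^2+\|\chi_k\|^2\le1$, and likewise $|a|\le1$. These bounds remain true when $|z_j|<1$.

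The relative parity of the two walkers is preserved by $\cW$ and by $F$. So $\chi_k$ is supported on states of a single parity. Since $F$ reverses parity and even powers of $A_k$ preserve it, the second statement follows.

(2) For $z$ in the open polydisc,
\[
a=\sum_{m\ge0}\left\langle\varphi,\cW_\Lambda\big((1-\varphi\varphi^*)\cW_\Lambda\big)^m\varphi\right\rangle.
\]
This is a power series in $z$ that is bounded by $1$. The squared moduli of its coefficients therefore sum to at most $1$.

Expand each term as a sum over histories. A walker present on link $k$ at an intermediate time contributes a factor $z_k^2$. The terms of degree exactly $4$ in $z_k$ therefore come from histories with three stages. First, both walkers move in $\Lambda_k$ until one of them enters $(k,+)$. Second, this walker makes an excursion and reaches $(k,-)$ after $2\tau+1$ steps, while its partner stays in $\Lambda_k$. Third, both walkers move in $\Lambda_k$ again.

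We factor out $z_k^4$ and set $z_k=1$. The first stage produces $\chi_k\vee\delta_{(k,+)}$. During the second stage the walkers never head for the same node. For $\tau<T$ and $k\le L-T$, this stage therefore produces $r_\tau\Phi$, where
\[
\Phi=(A_k^{2\tau+1}\chi_k)\vee\delta_{(k,-)}.
\]
We have $\langle\varphi,\cdot\rangle=\pm[\varphi,\cdot]$, and $\varphi\varphi^*$ is symmetric for $[\cdot,\cdot]$. By \eqref{eq:recip}, the third stage sends $\Phi$ to
\[
\sum_{m\ge0}\left\langle\varphi,\big(\cW_{\Lambda_k}(1-\varphi\varphi^*)\big)^m\cW\Phi\right\rangle
=\pm[\Psi_k,\cW\Phi]=\pm[\cW\Psi_k,\Phi]=\pm[\chi_k,A_k^{2\tau+1}\chi_k].
\]
Thus the part of $a$ of degree $4$ in $z_k$, and of total degree $4\tau$ in $(z_j)_{j>k}$, equals
\[
\pm z_k^4\,r_\tau\,[\chi_k,A_k^{2\tau+1}\chi_k].
\]

The last factor is a bounded rational function of $(z_j)_{j<k}$, so Parseval's identity applies to it. Hence $V_k$ is the sum of the squared moduli of the coefficients of a certain set of monomials of $a$. The rightmost variable of each such monomial has index in $[k,k+T)$. These sets are disjoint for distinct multiples of $T$, which proves (2).

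(3) Let $e$ have depth $m$. Then $\chi_k(e)$ is a combination of at most four values $\Psi_k(w)$, with coefficients of modulus at most $1$. Each of these $w$ has $w_2=k-1$ and $|w_1-(k-m)|\le1$. Hence
\[
\diam w\ge m-2,\qquad d(w,x)\ge\max(k,|k-m-x_1|)-1.
\]
By \eqref{eq:psiG}, $|\Psi_k(w)|\le2|(G_{\Lambda_k}\varphi)(w)|$. Proposition \ref{prop:split} now gives
\[
\E|\chi_k(e)|^{1/2}\le\lambda^{-C}\left(e^{-c\lambda^2m}+e^{-c\lambda^2\max(k,|k-m-x_1|)}\right).
\]
Take cube roots and sum over $m>n$. The last statement follows because $|\chi_k(e)|\le1$.
\end{proof}

\section{Fluctuations Lower Bound}

The following lemma is the heart of the paper. It says that flux through a cut forces the next block to make $a$ fluctuate.

\begin{lemma}\label{lem:key}
For every $p\ge1$ there is $K=K(p)$ with the following property. For each $\lambda\in(0,1/2]$ there is an integer $T\le\lambda^{-K}$ such that, in the setting of Proposition \ref{prop:exc},
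\[
\E\|\chi_k\|\le\lambda^p+\lambda^{-K}V_k^{1/4}\qquad\text{whenever }3T<k\le L-T.
\]
\end{lemma}

We begin with the deterministic step, which builds rank-one operators out of time delays. It uses two classical facts. The first is von Neumann's inequality: $\|f(M)\|\le\sup_{|\zeta|=1}|f(\zeta)|$ for a contraction $M$ and a function $f$ holomorphic near the closed disc. The second is that, for $T\ge2$, the Taylor polynomial of $f$ of degree less than $T$ is bounded on the circle by $C\log T\cdot\sup|f|$.

\begin{lemma}\label{lem:rankone}
Let $B$ be a finite Blaschke product with $|B(0)|=\lambda$ whose zeros, with multiplicity, are the eigenvalues of $M$. Let $\eta,\varepsilon\in(0,1/2)$ and $T_0\ge1$. Suppose that $|B'(\mu)|\ge\varepsilon$ at every zero $\mu$ with $|\mu|\le1-\eta$, and that
\[
\prod_{|\mu|>1-\eta}|\mu|^{T_0}\ge\frac12.
\]
Then, for every $T\ge2$ and every vector $\chi$ with $\|\chi\|\le1$,
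\[
\|\chi\|\le2\|M^{T_0}\chi\|+\frac{C}{\lambda\eta^2\varepsilon}\left(\sum_{0\le\tau<T}|[\chi,M^\tau\chi]|+\|M^T\chi\|\log T\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a zero with $|\mu|\le1-\eta$. It is simple. Put
\[
f(\zeta)=\frac{B(\zeta)}{(\zeta-\mu)B'(\mu)}.
\]
Then $f(\mu)=1$, and $f$ vanishes at every other eigenvalue to the order of its multiplicity. So $\Pi_\mu=f(M)$ is the spectral projection at $\mu$. On the unit circle $|f|\le(\eta\varepsilon)^{-1}$, and hence $\|\Pi_\mu\|\le(\eta\varepsilon)^{-1}$.

The projection has rank one and is symmetric for $[\cdot,\cdot]$. It therefore has the form $\Pi_\mu=\psi[\psi,\cdot]$ for some vector $\psi$, and
\begin{equation}\label{eq:rankone}
\|\Pi_\mu\chi\|^2=\|\psi\|^2|[\psi,\chi]|^2=\|\Pi_\mu\|\,|[\chi,\Pi_\mu\chi]|.
\end{equation}
Write $f=\sum_{\tau<T}f_\tau\zeta^\tau+\zeta^T\tilde f$. Then $|f_\tau|\le(\eta\varepsilon)^{-1}$, and $|\tilde f|\le C(\eta\varepsilon)^{-1}\log T$ on the circle. Let $X$ denote the expression in parentheses in the statement. Equation \eqref{eq:rankone} gives
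\[
\|\Pi_\mu\chi\|\le C(\eta\varepsilon)^{-1}X^{1/2}.
\]

The moduli of all the zeros have product $\lambda$. So at most $\eta^{-1}\log(1/\lambda)\le(\eta\lambda)^{-1}$ zeros satisfy $|\mu|\le1-\eta$. Summing over them,
\[
Y:=\sum_{|\mu|\le1-\eta}\|\Pi_\mu\chi\|\le C(\lambda\eta^2\varepsilon)^{-1}X^{1/2}.
\]

The vector $v=\chi-\sum_{|\mu|\le1-\eta}\Pi_\mu\chi$ lies in the invariant subspace belonging to the remaining eigenvalues. On this subspace, $M^{T_0}$ is a contraction whose determinant has modulus at least $1/2$. All its singular values are therefore at least $1/2$. Thus $\|v\|\le2\|M^{T_0}v\|\le2\|M^{T_0}\chi\|+2Y$. Since $\|\chi\|\le\|v\|+Y$, the lemma follows.
\end{proof}

Next we check that these hypotheses usually hold. The bounds are uniform in the length $N$ of the interval on which $M$ acts.

\begin{lemma}\label{lem:res}
There is a Blaschke product $B$ with $|B(0)|=\lambda$ whose zeros, with multiplicity, are the eigenvalues of $M$. For $\eta,\varepsilon\in(0,1/2)$, it satisfies
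\begin{gather}
\E\sum_{|\mu|>1-\eta}\log\frac1{|\mu|}\le\lambda^{-C}\eta^c,\label{eq:narrow}\\
\mathbb{P}\big(|B'(\mu)|\le\varepsilon\text{ for some zero with }|\mu|\le1-\eta\big)\le C\lambda^{-2}\eta^{-3}\varepsilon^{1/2}.\label{eq:simple}
\end{gather}
\end{lemma}

\begin{proof}
Let $\rho$ be minus the reflection amplitude for a walker arriving at node $k$ from the right. With $e_\pm=(k-1,\pm)$,
\begin{equation}\label{eq:rhoM}
\rho(\zeta)=\lambda-t^2z_{k-1}^2\sum_{\tau\ge1}\zeta^{\tau+1}M^\tau(e_+,e_-).
\end{equation}
It is also obtained from $N$ steps of the recursion \eqref{eq:schur}, starting from the value $1$ at the mirror. So $\rho$ is a Blaschke product of degree $2N$ with $\rho(0)=\lambda$, and it has $2N$ finite poles. By \eqref{eq:rhoM} and Cramer's rule, $\rho(\zeta)\det(1-\zeta M)$ is a polynomial. Since $M$ has size $2N$, the poles of $\rho$ are exactly the reciprocals of the eigenvalues of $M$. We may therefore take $B(\zeta)=\overline{\rho(\bar\zeta)}$.

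The first two steps of the recursion for $B$ read
\[
B=b(\omega h),\qquad h=\zeta^2b(\omega'h_1).
\]
Here $\omega$ and $\omega'$ are uniform on the circle, $h_1$ is a Blaschke product, and the three are independent.

We first prove \eqref{eq:narrow}. Put $R=1-\eta$. By Jensen's formula, the sum in \eqref{eq:narrow} is at most the mean of $-\log|B|$ over the circle $|\zeta|=R$. For fixed $\zeta$, averaging over $\omega$ gives
\[
-\E_\omega\log|B|=-\log\max(\lambda,|h|)\le\lambda^{-1}(1-|h|^2)\le3\lambda^{-1}\E_\omega(1-|B|^2),
\]
where the last step uses \eqref{eq:b}.

Let $B_\tau$ be the Taylor coefficients of $B$, so that $\sum_\tau|B_\tau|^2=1$. For every vector $v$ we have $\|v\|^2-\|Mv\|^2=t^2|v(e_+)|^2$. Together with \eqref{eq:rhoM}, this gives $\sum_{\tau>T}|B_\tau|^2\le\|M^T\delta_{e_-}\|^2$. By \eqref{eq:life}, the expected mean of $1-|B|^2$ over the circle $|\zeta|=R$ is
\[
\E\sum_\tau|B_\tau|^2(1-R^{2\tau})\le2\eta T+\lambda^{-C}T^{-1/7}.
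\]
Taking $T=\lceil\eta^{-1/2}\rceil$ proves \eqref{eq:narrow}.

We turn to \eqref{eq:simple}. We use the elementary bound
\begin{equation}\label{eq:arc}
\mathbb{P}(|1-\alpha\omega|\le s)\le Cs\qquad\text{for all }\alpha\in\mathbb{C},\ s>0.
\end{equation}
At a zero $\mu$ we have $\omega h(\mu)=-\lambda$. Hence $|\mu|\ge\lambda$ and $|B'(\mu)|=t^{-2}|h'(\mu)|$. On $|\zeta|\le R$, Cauchy's estimate gives $|h''|\le2\eta^{-2}$.

Fix an $\varepsilon$-net of the annulus $\lambda\le|\zeta|\le R$ with at most $C\varepsilon^{-2}$ points. On the event in \eqref{eq:simple}, some point $\zeta$ of the net satisfies
\begin{equation}\label{eq:net}
|\omega h(\zeta)+\lambda|\le3\eta^{-2}\varepsilon^2\qquad\text{and}\qquad|h'(\zeta)|\le3\eta^{-2}\varepsilon.
\end{equation}
Given $h$, the first inequality has probability at most $C\eta^{-2}\varepsilon^2/\lambda$, by \eqref{eq:arc}. For the second, differentiate to get
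\[
(1+\lambda\omega'h_1)^2h'=2\zeta(\lambda+\omega'h_1)(1+\lambda\omega'h_1)+\zeta^2t^2\omega'h_1'.
\]
The right side is a polynomial in $\omega'$ of degree at most two, with constant term $2\lambda\zeta$. It thus factors as $2\lambda\zeta(1-\alpha_1\omega')(1-\alpha_2\omega')$. By \eqref{eq:arc}, the second inequality in \eqref{eq:net} has probability at most $C(\eta^{-2}\varepsilon/\lambda^2)^{1/2}$. Multiply the two bounds and sum over the net.
\end{proof}

It remains to bound the cost of a delay. Paths with a single reflection give $\pi(\tau)\ge\lambda^2t^{4\tau}$. This is too weak, since we need delays much longer than $\xi_1$.

\begin{lemma}\label{lem:delay}
For every $K$ there is $K'$ such that $\pi(\tau)\ge\lambda^{K'}$ for all $\lambda\in(0,1/2]$ and all integers $0\le\tau\le\lambda^{-K}$.
\end{lemma}

\begin{proof}
Write $b(s)^m=\sum_{m'}b_{m,m'}s^{m'}$, and put $m_0=1$. Iterating \eqref{eq:schur} shows that, when $\sum_{j\ge1}m_j=\tau$, the coefficient of $\prod_{j\ge1}\omega_{k+j}^{m_j}$ in $r_\tau$ is $\prod_{j\ge0}b_{m_j,m_{j+1}}$. For positive integers $m,m'$, define
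\[
P(m,m')=\frac{m'}{m}\,b_{m,m'}^2.
\]
On the unit circle, $sb'(s)/b(s)=|b'(s)|$ is a Poisson kernel. It has mean $1$ and mean square
\[
\kappa=\frac{1+\lambda^2}{1-\lambda^2}\le1+3\lambda^2.
\]
Parseval's identity for $b^m$ and its derivative therefore gives
\[
\sum_{m'}P(m,m')=1,\qquad\sum_{m'}m'P(m,m')=\kappa m.
\]
The inverse function of $b$ is $v\mapsto-b(-v)$. Substituting $v=b(s)$ in Cauchy's formula gives
\[
m'b_{m,m'}=\frac1{2\pi i}\oint(b^m)'(s)\,s^{-m'}ds=\frac m{2\pi i}\oint v^{m-1}\,\overline{(-b(-v))^{m'}}\,dv=\pm m\,b_{m',m}.
\]
Thus $P$ is a \emph{symmetric} Markov kernel on the positive integers.

Run the chain $(m_j)$ from $m_0=1$, and put $\Sigma_j=m_0+\dots+m_{j-1}$. Let $q(n,m)$ be the probability that $(\Sigma_j,m_j)=(n,m)$ for some $j\ge0$, and let $u(n)=q(n,1)$. The factors $m'/m$ cancel along a path from $1$ to $1$, and $b_{1,0}=\lambda$. Hence $\pi(n)\ge\lambda^2u(n)$. We also have
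\begin{equation}\label{eq:u}
u(n)\ge t^{4n},\qquad u(n+n')\ge u(n)u(n'),\qquad u(2n+m-1)\ge q(n,m)^2.
\end{equation}
The first bound comes from the constant path, and the second from concatenating paths. For the third, follow one path from $1$ to $m$ by the reversal of another, and use the symmetry of $P$.

The first bound proves the lemma if $\lambda>1/12$. It also gives $u(n)\ge c$ for $n\le\lambda^{-2}$. So let $\lambda\le1/12$ and $n>\lambda^{-2}$. Put
\[
g=\lceil2+3\lambda^2n\rceil\le6\lambda^2n,\qquad n_0=\lfloor(n-g)/2\rfloor.
\]
Let $J$ be the first $j$ with $\Sigma_{j+1}>n_0$. This is a bounded stopping time, and $m_j-(\kappa-1)\Sigma_j$ is a martingale. Therefore $\E m_J\le1+3\lambda^2n_0\le g/2$, and so $m_J\le g$ with probability at least $1/2$.

Since $n_0-m_J<\Sigma_J\le n_0$, the pair $(\Sigma_J,m_J)$ takes at most $g^2$ values on this event. One of them has probability at least $1/(2g^2)$. The third bound in \eqref{eq:u} then yields some $n'\in[n-2g,n]$ with $u(n')\ge1/(4g^4)$. Consequently
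\[
u(n)\ge\frac{u(n-n')}{4n^4},\qquad0\le n-n'\le12\lambda^2n\le\lambda n.
\]
If $n\le\lambda^{-K}$, then at most $\lceil K\rceil$ repetitions of this step bring the argument below $\lambda^{-2}$. Each repetition costs a factor of at least $\lambda^{4K}/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\delta=\lambda^p$. Since $p$ is arbitrary, it suffices to prove the bound with $C\delta$ in place of $\lambda^p$.

For the moment, let $T\ge2$ be any integer with $3T<k\le L-T$. Take $N=3T$ in the definition of $M$. Let $\chi$ be the part of $\chi_k$ at depth at most $T$. By Proposition \ref{prop:exc}(3),
\begin{equation}\label{eq:trunc}
\E\|\chi_k-\chi\|\le\lambda^{-C}e^{-c\lambda^2T}.
\end{equation}
A walker moves at most one link per step, so $M^\tau\chi=A_k^\tau\chi$ for $\tau\le T$. Proposition \ref{prop:exc}(1) and Cauchy--Schwarz then give
\begin{equation}\label{eq:beta}
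\E\sum_{0\le\tau<T}|[\chi,M^\tau\chi]|\le2T\lambda^{-C}e^{-c\lambda^2T}+\left(\frac{TV_k}{\min_{\tau<T}\pi(\tau)}\right)^{1/2}.
\end{equation}

Next, for $1\le T'\le T$, split $\chi$ at depth $n$ and use $|\chi(e)|\le1$. By \eqref{eq:life} and Proposition \ref{prop:exc}(3),
\[
\E\|M^{T'}\chi\|\le2n\lambda^{-C}e^{C\lambda^2n}(T')^{-1/14}+\lambda^{-C}e^{-c\lambda^2n}.
\]
Choose $n=\lfloor c_1\lambda^{-2}\log T'\rfloor$, with $c_1$ a small absolute constant. This gives
\begin{equation}\label{eq:chilife}
\E\|M^{T'}\chi\|\le\lambda^{-C}(T')^{-c}.
\end{equation}

We now choose the parameters in the following order. Each is a power of $\lambda$, rounded to an integer where necessary, with an exponent depending only on $p$.
\begin{enumerate}
\item Choose $T_0$ so that the right side of \eqref{eq:chilife} at $T'=T_0$ is at most $\delta$.
\item Choose $\eta$ so that the right side of \eqref{eq:narrow} is at most $\delta/T_0$.
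\item Choose $\varepsilon$ so that the right side of \eqref{eq:simple} is at most $\delta$.
\item Choose $T\ge T_0$ so that the first term on the right of \eqref{eq:beta} is at most $(\lambda\eta^2\varepsilon\delta)^2$, and so that the same is true of $\log T$ times the right side of \eqref{eq:chilife} at $T'=T$.
\end{enumerate}
There is no circularity, because the constants in Lemma \ref{lem:res} and in \eqref{eq:chilife} do not depend on $N$ or $T$.

By Markov's inequality, the hypotheses of Lemma \ref{lem:rankone} fail with probability at most $C\delta$. When they fail we use $\|\chi\|\le1$. Taking expectations in Lemma \ref{lem:rankone} and adding \eqref{eq:trunc}, we obtain
\[
\E\|\chi_k\|\le C\delta+\frac{C}{\lambda\eta^2\varepsilon}\left(\frac{TV_k}{\min_{\tau<T}\pi(\tau)}\right)^{1/4}.
\]
Lemma \ref{lem:delay} bounds the minimum from below by a power of $\lambda$ depending only on $p$.
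\end{proof}

\section{Proof of Theorem \ref{thm:green}}

We first add up the fluctuations to get smallness at a polynomial distance.

\begin{claim}\label{claim:initial}
For every $p$ there is $K$ such that $\gamma_\Lambda(y,x)\le\lambda^p$ whenever $|y_2-x_2|\ge\lambda^{-K}$.
\end{claim}

\begin{proof}
By \eqref{eq:recip} and translation, we may assume that $x_2=0$ and $y_2=L>0$. We may also assume $[1,L]\subset\Lambda$, since otherwise $G_\Lambda(y,x)=0$. The vector $\delta_x$ is a combination of at most two vectors $\varphi$ as in Section 2, with coefficients of modulus at most $1$. By \eqref{eq:interp}, it is enough to show that $\E|(G_\Lambda\varphi)(y)|^{1/4}$ is at most any prescribed power of $\lambda$.

Fix a large $p'$, and take $T$ from Lemma \ref{lem:key} applied with $p'$. Suppose $L\ge10T$. By Proposition \ref{prop:exc}(2), some $k\in[L/2,L-T]$ has $V_k\le CT/L$. If $L$ exceeds a sufficiently large power of $1/\lambda$, Lemma \ref{lem:key} therefore gives
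\[
\E\|\chi_k\|\le2\lambda^{p'}.
\]
Apply \eqref{eq:gri} with $\Lambda'=\Lambda_k$, and use \eqref{eq:psiG}. This gives
\[
|(G_\Lambda\varphi)(y)|\le|g_k|\sum_e|G_\Lambda(y,w_e)|\,|\chi_k(e)|+|g_k|\,|G_\Lambda(y,w_0)|\,|\chi_k^0|.
\]
Here $w_e=\{e,(k,+)\}$, and $w_0$ is the bosonic configuration with both walkers in $(k,+)$.

Raise this to the power $1/4$ and apply H\"older's inequality with three equal exponents. Proposition \ref{prop:wegner} bounds the $3/4$-moments of $g_k$ and $G_\Lambda$. Split the sum over $e$ at depth $n=\lceil p'\lambda^{-2}\log(1/\lambda)\rceil$, which is at most $k$ when $L$ is large. Proposition \ref{prop:exc}(3) and \eqref{eq:double} give
\[
\E|(G_\Lambda\varphi)(y)|^{1/4}\le C(n+\lambda^{-1})\lambda^{p'/6}+\lambda^{-C}e^{-c\lambda^2n}\le\lambda^{-C+cp'}.
\]
Since $p'$ is arbitrary, the claim follows.
\end{proof}

To pass to exponential decay we use a rescaling inequality as in \cite{AW}. Let $\cC_L(u)$ be the set of configurations in $\Lambda$ that occupy link $u$ and have diameter at most $L/4$. Define
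\[
D(L)=\sup_{\Lambda,\ |u-v|\ge L}\ \sum_{x\in\cC_L(u)}\ \sum_{y\in\cC_L(v)}\gamma_\Lambda(y,x).
\]

\begin{claim}\label{claim:rescale}
There is an absolute constant $C_1\ge1$ such that, with $\epsilon_L=\lambda^{-C}e^{-c\lambda^2L}$,
\[
D(2L+2)\le C_1(D(L)+\epsilon_L)^2+\epsilon_L.
\]
\end{claim}

\begin{proof}
Let $|u-v|\ge2L+2$, $x\in\cC_{2L+2}(u)$ and $y\in\cC_{2L+2}(v)$. There are at most $CL^2$ such pairs, and each has $d(x,y)\ge L$. By Proposition \ref{prop:split}, the pairs in which $x$ or $y$ has diameter greater than $L/4$ contribute at most $\epsilon_L$ in total.

For the other pairs, put $\Lambda'=\Lambda\cap[u-L,u+L]$ and $\Lambda''=\Lambda\cap[v-L,v+L]$. Apply \eqref{eq:gri} at $x$, and its transpose at $y$. This gives
\[
|G_\Lambda(y,x)|\le\sum|G_{\Lambda''}(y,\tilde w)|\,|G_\Lambda(\tilde w',w')|\,|G_{\Lambda'}(w,x)|,
\]
where $(w,w')$ runs over the steps leaving $\Lambda'$ and $(\tilde w',\tilde w)$ over the steps entering $\Lambda''$.

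The configuration $w'$ occupies a link $u\pm(L+1)$, and $\tilde w'$ occupies a link $v\pm(L+1)$. Neither link is in $\Lambda'\cup\Lambda''$. We may therefore average the square root of the middle factor over these two phases, using Proposition \ref{prop:wegner}. The two outer factors are independent.

It remains to bound $\sum_{x\in\cC_L(u)}\sum_w\gamma_{\Lambda'}(w,x)$, where $w$ occupies one of the links $u\pm L$. The terms with $\diam w\le L/4$ sum to at most $2D(L)$. The others have $d(w,x)\ge3L/4$, and they sum to at most $\epsilon_L$ by Proposition \ref{prop:split}. The sum over $y$ and $\tilde w$ is bounded in the same way.
\end{proof}

Consider a pair $(x,y)$ appearing in $D(L)$. It has $d(x,y)\ge|x_2-y_2|\ge L/2$. For fixed $u$ and $v$, at most $C(m+1)$ such pairs have $\max(\diam x,\diam y)=m$. By Proposition \ref{prop:split}, the pairs with $m>R$ contribute at most $\lambda^{-C}e^{-c\lambda^2R}$. By Claim \ref{claim:initial}, the others contribute at most $CR^2\lambda^p$, provided $L/2\ge\lambda^{-K(p)}$.

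Choose $R$ to be a large power of $1/\lambda$, and then choose $p$ large. We find an absolute constant $K_0$ such that $L_0=\lceil\lambda^{-K_0}\rceil$ satisfies $D(L_0)\le e^{-1}/(8C_1)$. Put $L_{i+1}=2L_i+2$. If $K_0$ is large, then also $\epsilon_{L_i}\le e^{-2^{i+1}}/(16C_1)$ for every $i\ge0$. Claim \ref{claim:rescale} and induction give
\[
D(L_i)\le e^{-2^i}/(8C_1).
\]

Now let $d=d(x,y)$. If $d<L_0$, the theorem follows from Proposition \ref{prop:wegner}. Otherwise choose $i$ with $L_i\le d<L_{i+1}$, so that $L_i\ge d/4$ and $2^i\ge d/(2L_0+4)$. If $x$ or $y$ has diameter greater than $L_i/4$, Proposition \ref{prop:split} gives $\gamma_\Lambda(y,x)\le\lambda^{-C}e^{-c\lambda^2d}$. If not, then
\[
\gamma_\Lambda(y,x)\le D(L_i)\le e^{-d/(2L_0+4)}.
\]
This proves Theorem \ref{thm:green}. \qed

\section{Appendix}

\subsection{Proof of the Wegner Estimate}
Suppose first that $|\zeta|<1$. For $\psi$ in the span of $\delta_x$ and $\delta_y$, put
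\[
g(z_u,z_v)=\langle\psi,(1-\zeta\cW_\Lambda)^{-1}\psi\rangle.
\]
This function is holomorphic near the closed bidisc, and it has positive real part if $\psi\ne0$. Also $g(0,0)=\|\psi\|^2$, since $\cW\psi=0$ when $z_u=z_v=0$. The mean value property gives
\[
\cos(\pi s/2)\,\E_{z_u,z_v}|g|^s\le\E_{z_u,z_v}\operatorname{Re}g^s=\|\psi\|^{2s}.
\]
Polarization gives the bound for $G_\Lambda(y,x;\zeta)$, and Fatou's lemma extends it to $|\zeta|=1$. The one-walker case is identical. \qed

\subsection{Proof of Proposition \ref{prop:one}}
Put $g=(1-\zeta A)^{-1}$ and $\psi=g\delta_e$, where $e$ is on link $j$. Suppose $e'$ is on a link $j'\ge j$; the other case is symmetric. We may assume that all the links in between are present, since otherwise $g(e',e)=0$.

Form the $s_i$ and $\rho_i$ of \eqref{eq:schur} for the operator $A$, with $s_i=0$ at a deleted link and $\rho_i=1$ at a mirror. For $j<i\le j'$ we have
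\[
\psi(i,-)=\zeta z_i^2\rho_{i+1}\psi(i,+),\qquad\psi(i,+)=\frac{\zeta tz_iz_{i-1}}{1+\lambda s_i}\,\psi(i-1,+).
\]
So for $j'>j$,
\[
|g(e',e)|\le|\psi(j,+)|\prod_{i=j+1}^{j'}\frac t{|1+\lambda s_i|}.
\]
The variable $s_i$ depends only on $(z_l)_{l\ge i}$, and
\[
\E_{z_i}\frac t{|1+\lambda s_i|}=t\sum_{n\ge0}\binom{-1/2}n^2|\lambda s_i|^{2n}\le t\left(1+\frac{\lambda^2}3\right)\le1-\frac{\lambda^2}6.
\]
Take square roots and average over $z_j,z_{j+1},\dots$ in turn, using Proposition \ref{prop:wegner} at the first step. This proves the first bound. The second follows from Cauchy's formula on the circle $|\zeta|=1-1/(\tau+2)$, where $\|g\|\le\tau+2$.

For \eqref{eq:life}, take $A=M$ and $|\zeta|=R=e^{-1/T}$. Put $X=(1-R^2)\|g\delta_e\|^2$. By Parseval's identity and rotation invariance,
\[
\E X=(1-R^2)\sum_\tau R^{2\tau}\E\|M^\tau\delta_e\|^2\ge\tfrac12\E\|M^T\delta_e\|^2,
\]
since $\|M^\tau\delta_e\|$ is nonincreasing in $\tau$. The first bound of the proposition gives $\E X^{1/4}\le C\lambda^{-2}T^{-1/4}$.

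Next, the inequality $\|\psi-\delta_e\|\le R\|\psi\|$ implies $X\le2|g(e,e)|$. Summing over round trips, we have $g(e,e)=(1-\zeta^2\omega_j\rho_{j+1}\rho')^{-1}$, where $\rho'$ is the reflection amplitude on the left of link $j$. Hence
\[
\E|g(e,e)|^2\le\E(1-|\rho_{j+1}|^2)^{-1}.
\]
By \eqref{eq:b}, each step of \eqref{eq:schur} multiplies the last expectation by at most $(1+\lambda^2)/t^2$. There are at most $n$ steps between $e$ and the deleted link $k$. So $\E X^2\le4e^{3\lambda^2n}$. H\"older's inequality, in the form $\E X\le(\E X^{1/4})^{4/7}(\E X^2)^{3/7}$, finishes the proof. \qed

\subsection{Proof of Proposition \ref{prop:split}}
By \eqref{eq:recip} we may assume $\diam x\ge\diam y$. By Proposition \ref{prop:wegner} we may assume $m\ge9$. Put
\[
\ell=\lfloor m/3\rfloor,\qquad I_i=\Lambda\cap[x_i-\ell,x_i+\ell],\qquad\Lambda'=I_1\cup I_2.
\]
The sets $I_1$ and $I_2$ are separated by a deleted link. The sector with one walker in each is therefore invariant, and $\cW_{\Lambda'}$ acts on it as $W_{I_1}\otimes W_{I_2}$. Since $d(x,y)>\ell$, we have $G_{\Lambda'}(y,x)=0$.

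Consider a configuration $w$ that contributes to \eqref{eq:gri}. There are at most $C\ell$ of these, and each has $|w_i-x_i|=\ell$ for some $i$. Let $\zeta=1-\eta$. Expanding in powers of $\zeta$ and using Proposition \ref{prop:one} gives
\[
\E|G_{\Lambda'}(w,x;\zeta)|\le C\eta^{-3/2}e^{-c\lambda^2\ell}.
\]
The resolvents at $1$ and at $\zeta$ differ by $\eta\,G_{\Lambda'}(1)\cW_{\Lambda'}G_{\Lambda'}(\zeta)$. So Proposition \ref{prop:wegner} and Cauchy--Schwarz give
\[
\E|G_{\Lambda'}(w,x)-G_{\Lambda'}(w,x;\zeta)|^{1/4}\le C\ell^2\eta^{1/4}.
\]
Take $\eta=e^{-c\lambda^2\ell/2}$ and use \eqref{eq:interp}. We get $\gamma_{\Lambda'}(w,x)\le\lambda^{-C}e^{-c\lambda^2\ell}$, with a smaller $c$.

Finally, \eqref{eq:gri} and Cauchy--Schwarz give
\[
\E|G_\Lambda(y,x)|^{1/4}\le C\sum_w\gamma_{\Lambda'}(w,x)^{1/2}\le\lambda^{-C}e^{-c\lambda^2\ell},
\]
and we apply \eqref{eq:interp} once more. \qed

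\subsection{Proof of Theorem \ref{thm:main}}
Let $d=d(x,y)\ge1$. The quantity to be bounded is symmetric in $x$ and $y$. We may therefore assume that $x$ occupies a link $u$ at distance at least $d$ from both $y_1$ and $y_2$. Let $\Lambda$ be the set of links within distance $d-1$ of $\{y_1,y_2\}$, so that $u\notin\Lambda$.

Define measures $\mu_w$ on the unit circle by $\int f\,d\mu_w=\langle\delta_w,f(\cW)\delta_x\rangle$. We must bound the total variation of $\mu_y$. Each $\mu_w$ has total variation at most $1$, and $|\mu_w|(I)\le\mu_x(I)^{1/2}$ for every Borel set $I$.

For $\mu_x$-almost every $\bar\zeta$, the function $\psi(w)=\frac{d\mu_w}{d\mu_x}(\bar\zeta)$ solves $\psi=\zeta\cW\psi$ pointwise. If $1-\zeta\cW_\Lambda$ is invertible, then
\[
\psi(y)=\zeta\sum_{w,w'}G_\Lambda(y,w;\zeta)\,\cW(w,w')\,\psi(w'),
\]
where the sum is over the steps from a configuration $w'$ outside $\Lambda$ to a configuration $w$ in $\Lambda$. There are at most $Cd$ such steps, and each has $d(w,y)\ge d-1$.

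Let $I$ be the set of $\bar\zeta$ for which $1-\zeta\cW_\Lambda$ is not invertible, or for which $|G_\Lambda(y,w;\zeta)|>\varepsilon$ for one of these $w$. The total variation of $\mu_y$ is then at most
\[
Cd\varepsilon+\mu_x(I)^{1/2}.
\]

The set $I$ does not depend on $z_u$. For $\tau\ge1$, the entry $\langle\delta_x,\cW^\tau\delta_x\rangle$ is a polynomial in $z_u$ with no constant term. So the average of $\mu_x$ over $z_u$ is normalized Lebesgue measure. Markov's inequality and Theorem \ref{thm:green} now give
\[
\E\mu_x(I)\le Cd\,\varepsilon^{-1/2}\lambda^{-K}e^{-\lambda^K(d-1)}.
\]

Taking $\varepsilon=e^{-\lambda^Kd}$ shows that the expected total variation is at most $\lambda^{-K'}e^{-\lambda^Kd/8}$, for an absolute constant $K'\ge1$. It is also at most $1$, so we may raise this bound to the power $\lambda/(2K')$. Since $\lambda^{-\lambda/2}\le2$, the theorem follows after increasing $K$. \qed

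\end{document}
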